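\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\let\rho\varrho
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}[1][Proof]
{\begin{proof}[#1]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title{Multicolour Ramsey numbers of double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double star $S_{n,m}$ is an edge with $n$ leaves attached to one end and $m\leq n$ to the other. Bal, DeBiasio and Oren-Dahan showed that $2(k-1)n+1\leq R_k(S_{n,n})\leq(2k-1)n+O(k)$. We prove that $R_k(S_{n,n})\leq 2(k-1)n+k$ for all $n$ and all $k$ above an absolute constant $C$, which determines these Ramsey numbers asymptotically. More generally, we prove that $R_k(S_{n,m})\leq(k-1)(n+m+1)+1$ when $k\geq Cn/m$, and that $R_k(S_{n,m})\leq kn+m+2$ when $n\geq(2k+7)(m+1)$. Both bounds are attained for infinitely many $k$, and both ranges are best possible up to a constant factor.
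\end{abstract}

\maketitle

\section{Introduction}

A basic task of Ramsey theory is to find, for a graph $G$ and a number of colours $k$, the smallest $N$ for which $K_N$ cannot be $k$-edge-coloured without creating a monochromatic $G$. This number is finite by Ramsey's theorem~\cite{Ram} and is written $R_k(G)$. With three or more colours even its leading term is rarely known, and trees are no exception. Stars were settled by Burr and Roberts~\cite{BR}. Our subject is the next simplest family of trees. For $n\geq m\geq1$ the \emph{double star} $S_{n,m}$ consists of an edge $uv$, together with $n$ leaves joined to $u$ and $m$ leaves joined to $v$.

In two colours, Grossman, Harary and Klawe~\cite{GHK} found the Ramsey numbers of many double stars, including
\[
R_2(S_{n,n})=3n+2\,.
\]
Their conjecture for the remaining cases was disproved by Norin, Sun and Zhao~\cite{NSZ}. For general $k$, counting the edges of the most popular colour gives $R_k(S_{n,m})\leq k(n+m)+2$. The analogous bound for paths was first improved by a constant multiple of the length of the path, independent of $k$, by Davies, Jenssen and Roberts~\cite{DJR}; see also Knierim and Su~\cite{KS}. Bal, DeBiasio and Oren-Dahan~\cite{BDO} took up the problem of determining $R_k(S_{n,n})$ and proved
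\[
2(k-1)n+1\leq R_k(S_{n,n})\leq\left(k-\frac12\right)(2n+2)-1\,.
\]
To our knowledge these are the best bounds so far, and the coefficient of $n$ has not been determined for any $k\geq3$. We determine it for all but finitely many $k$. Our method starts from the idea in~\cite{DJR} of using the components of one colour to limit the number of edges in the others.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\geq m\geq1$ and $k\geq Cn/m$,
\[
R_k(S_{n,m})\leq(k-1)(n+m+1)+1\,.
\]
In particular, for all $k\geq C$ and all $n\geq1$,
\[
2(k-1)n+1\leq R_k(S_{n,n})\leq 2(k-1)n+k\,.
\]
\end{theorem}

The constant given by the proof is very large, and the problem remains open for small $k$. The value of $R_2(S_{n,n})$ shows that some lower bound on $k$ is needed.

Theorem~\ref{thm:main} may be compared with the theorem of Gy\'arf\'as~\cite{Gya} that every $k$-coloured $K_N$ has a monochromatic component on at least $N/(k-1)$ vertices. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} found a monochromatic double star on about $(k+1)N/k^2$ vertices, but without control of the degrees of its two centres. Prescribing these degrees allows colourings of a quite different kind, as we shall see below.

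When $n/m$ is large compared with $k$ the answer changes. Ruotolo and Song~\cite{RS} proved that $R_k(S_{n,m})=kn+m+2$ when $k$ is odd and $n$ is at least roughly $k^2m$. Zhao, Mao and Zhou~\cite[Corollary~2.5]{ZMZ} recently proved that $R_k(S_{n,m})\geq kn+m+2$ whenever $k\geq4$ and $n$ are both even. We show that the formula already holds for $n$ of order $km$.

\begin{theorem}\label{thm:unbal}
For $k\geq3$, $m\geq1$ and $n\geq(2k+7)(m+1)$,
\[
R_k(S_{n,m})\leq kn+m+2\,,
\]
with equality if $k$ is odd or $n$ is even.
\end{theorem}

We end the introduction with three known constructions, which show how sharp these results are. Throughout the paper we write $s=n+m+1$, so that $S_{n,m}$ has $s+1$ vertices.

The first is from~\cite{Gya}. Suppose that $k-1$ is a prime power dividing $s$. Replace each point of an affine plane of order $k-1$ by $s/(k-1)$ vertices, and use one colour for each of the $k$ parallel classes, colouring the edges within a point arbitrarily. No monochromatic component has more than $s$ vertices. Hence $R_k(S_{n,m})\geq(k-1)s+1$, and equality holds in Theorem~\ref{thm:main}.

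The second gives the lower bound of~\cite{BDO} for every $k$, and goes back to a construction for even cycles in~\cite{YYFB}. Take disjoint sets $V_1,\dots,V_{k-1}$ and split each $V_i$ into halves $V_i^0,V_i^1$ of size $n$. Use colour $k$ within each $V_i$. For $i<j$, give the edges between $V_i^a$ and $V_j^b$ colour $i$ if $a=b$ and colour $j$ otherwise. The components of colour $k$ have $2n$ vertices. Every edge of another colour has an end with only $n$ neighbours in that colour. Thus there is no monochromatic $S_{n,n}$.

The third, for odd $k$, gives the lower bound of~\cite{RS}. Take a set $A$ of size $m+1$ and sets $V_i$, $i\in\mathbb Z_k$, of size $n$. Use colour $i$ within $V_i$, between $A$ and $V_i$, and between $V_j$ and $V_l$ when $j\neq l$ and $j+l=2i$. Colour the edges within $A$ arbitrarily. Each monochromatic component has at most $s$ vertices or is a copy of $K_{n,n}$, so $R_k(S_{n,m})\geq kn+m+2$. Together with~\cite{ZMZ} this gives the lower bound in Theorem~\ref{thm:unbal}.

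The first and third lower bounds cross at $n=(k-2)(m+1)$. The range of Theorem~\ref{thm:main} is therefore best possible up to the value of $C$, and that of Theorem~\ref{thm:unbal} up to a factor tending to $2$ as $k$ grows. We do not determine $R_k(S_{n,m})$ between the two ranges.

\section{Methods}

The argument of~\cite{DJR} shows that the densest colour falls into components of about the size of the forbidden graph, and that the other colours are less efficient on the edges between these components. For double stars we cannot rely on a single colour. In the second construction above, $k-1$ of the colours have no small components at all. We instead find almost complete monochromatic subgraphs on about $s$ vertices, called blocks, in all colours at once. We bound the number of edges of the other colours leaving each block, and then average over the blocks. This works unless many vertices have very high degree in some colour. In that case we use a second inequality, which says that too many blocks must overlap wastefully. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The second inequality also gives Theorem~\ref{thm:unbal}, which is proved in Section~\ref{sec:unbal}.

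From now on we fix a $k$-colouring of the complete graph on an $N$-set $V$ with no monochromatic $S_{n,m}$. We write $\Gamma_c(v)$ and $d_c(v)$ for the neighbourhood and degree of $v$ in colour $c$, and $e_c(A,B)$ for the number of edges of colour $c$ between disjoint sets $A$ and $B$. For every vertex $v$,
\begin{equation}\label{eq:degree}
\sum_c\bigl(s-d_c(v)\bigr)=ks-N+1\,.
\end{equation}
The absence of $S_{n,m}$ is used only through the following standard observation.

\begin{lemma}\label{lem:union}
If $uv$ has colour $c$, $d_c(u)>n$ and $d_c(v)>m$, then $\abs{\Gamma_c(u)\cup\Gamma_c(v)}\leq s$. In particular
\[
\abs{\Gamma_c(v)\setminus\Gamma_c(u)}\leq s-d_c(u)\quad\text{and}\quad\abs{\Gamma_c(u)\setminus\Gamma_c(v)}\leq s-d_c(v)\,.
\]
\end{lemma}
\begin{proof}
Otherwise $\Gamma_c(u)\setminus\{v\}$ and $\Gamma_c(v)\setminus\{u\}$ have sizes at least $n$ and $m$, and their union has size at least $n+m$. They then have disjoint subsets of sizes $n$ and $m$, which form the leaves of an $S_{n,m}$.
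\end{proof}

We call $v$ \emph{high} in colour $c$ if $d_c(v)\geq s$, and \emph{low} if $d_c(v)\leq m$. We apply these and similar terms to the pair $(v,c)$ as well. A \emph{hub edge} is an edge with an end that is high in the colour of the edge. By Lemma~\ref{lem:union}, the other end of a hub edge is low in that colour. Let $X$ be the set of vertices that are high in some colour, and let $Y=V\setminus X$.

As in the usual proof of the edge bound for double stars, we charge each hub edge to its low end. Let $h_c(v)$ be the number of vertices of $\Gamma_c(v)$ that are high in colour $c$, and define the \emph{waste} of $(v,c)$ by
\[
w_c(v)=\begin{cases}
s&\text{if $(v,c)$ is high,}\\
s-d_c(v)-h_c(v)&\text{otherwise.}
\end{cases}
\]
A low pair has waste at least $s-2m\geq1$. A pair that is neither high nor low has waste $s-d_c(v)\geq1$. Counting the hub edges from each end shows that $w_c(v)$ and $s-d_c(v)$ have the same sum over the pairs that are high or low. By~\eqref{eq:degree}, therefore,
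\begin{equation}\label{eq:waste}
\sum_{v,c}w_c(v)=N(ks-N+1)\,.
\end{equation}

Our next lemma bounds the edges of one colour across a cut. It adapts the proof by Mubayi~\cite{Mub} and by Liu, Morris and Prince~\cite{LMP} that a dense bipartite graph contains a large double star. The extra terms account for the edges to which Lemma~\ref{lem:union} does not apply.

\begin{lemma}\label{lem:cut}
Let $B\subseteq V$, let $t=\abs B/N$ and let $c$ be a colour. Let $U\subseteq B$ consist of vertices $u$ with $n<d_c(u)<s$, and let $\ell$ be the number of edges of colour $c$ from $U$ to vertices that are low in colour $c$. Then
\[
e_c(B,V\setminus B)\leq\frac sN\abs B\abs{V\setminus B}+2t\ell+\sum_{u\in B\setminus U}\bigl(d_c(u)-s+2ts\bigr)\,.
\]
\end{lemma}
\begin{proof}
We work in colour $c$. For $u\in U$ let $D(u)$ be the number of neighbours of $u$ outside $B$, and let $g(u)$ be the number of these that are not low. For $x\notin B$ let $f(x)$ be the number of neighbours of $x$ in $U$ if $x$ is not low, and $0$ otherwise. If $u\in U$ is adjacent to a vertex $x\notin B$ that is not low, then $D(u)+f(x)\leq s$ by Lemma~\ref{lem:union}. Summing over these edges gives
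\[
\sum_{u\in U}g(u)D(u)+\sum_{x\notin B}f(x)^2\leq s\sum_{u\in U}g(u)\,.
\]
Since $f(x)^2\geq2tsf(x)-t^2s^2$ and $\sum f(x)=\sum g(u)$, it follows that
\[
\sum_{u\in U}g(u)\bigl(D(u)-s+2ts\bigr)\leq t^2s^2\abs{V\setminus B}\,.
\]
For $0\leq g\leq D\leq s$ we have
\[
g(D-s+2ts)\geq D(D-s+2ts)-2ts(D-g)\geq sD-(1-t)^2s^2-2ts(D-g)\,,
\]
where the second step is the inequality $(D-(1-t)s)^2\geq0$. Hence
\[
\sum_{u\in U}D(u)\leq s(1-t)^2\abs U+st^2\abs{V\setminus B}+2t\ell\,.
\]
Each $u\in B\setminus U$ sends at most $d_c(u)\leq s(1-t)^2+(d_c(u)-s+2ts)$ edges out of $B$. To finish, note that $(1-t)^2\abs B+t^2\abs{V\setminus B}=\abs B\abs{V\setminus B}/N$.
\end{proof}

The last lemma is a weighted form of the familiar Cauchy--Schwarz bound on the intersections in a set system. Write $x_+=\max\{x,0\}$ and $\psi(x)=\sqrt x\,(x-1)_+$. The function $\psi$ is convex and non-decreasing on $[0,\infty)$.

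\begin{lemma}\label{lem:overlap}
Let $B_1,\dots,B_b\subseteq V$, where $b\geq1$, be sets of size at least $a>0$. Suppose that each $B_i$ is assigned a colour $c_i$, and that sets of the same colour are disjoint. Let $p(v)$ be the number of indices $i$ with $v\in B_i$, let $\bar p$ be the average of $p(v)$ over $V$, and let
\[
\Omega=\sum_{i=1}^b\sum_{u\in B_i}\abs{B_i\setminus\Gamma_{c_i}(u)}\,.
\]
Then
\[
\sum_{v\in V}\psi(p(v))\leq b\sqrt\Omega\qquad\text{and}\qquad\Omega\geq a^2\,\frac{(\bar p-1)_+^2}{\bar p}\,.
\]
\end{lemma}
\begin{proof}
For an ordered pair $(u,v)$, possibly with $u=v$, let $\omega(u,v)$ be the number of indices $i$ with $u,v\in B_i$. At most one of these has $v\in\Gamma_{c_i}(u)$, so $(u,v)$ contributes at least $\omega(u,v)-1$ to $\Omega$. Also $\omega(u,v)\leq\sqrt{p(u)p(v)}$. Summing over the pairs with $\omega(u,v)\geq1$, we obtain
\[
\Omega\geq\sum_{(u,v)}\frac{\omega(u,v)(\omega(u,v)-1)}{\sqrt{p(u)p(v)}}
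=\sum_{i\neq j}\Bigl(\sum_{v\in B_i\cap B_j}p(v)^{-1/2}\Bigr)^2
\geq\frac1{b^2}\Bigl(\sum_{v\in V}\psi(p(v))\Bigr)^2\,,
\]
by the Cauchy--Schwarz inequality. The second assertion follows because $\sum_v\psi(p(v))\geq N\psi(\bar p)$ and $ab\leq N\bar p$.
\end{proof}

\section{Moderately balanced double stars}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was given in the introduction. For the upper bound, suppose that our colouring has $N=(k-1)s+1$ vertices. Then the right-hand side of~\eqref{eq:degree} is $s$, and the total waste is $sN$. We shall show first that $X$ contains a positive proportion of the vertices, and next that $Y$ is tiny but not empty. The colouring then resembles the second construction of the introduction, and we finish by showing that it has no room for a vertex of $Y$.

Set
\[
\gamma=10^{-4}\qquad\text{and}\qquad\eta=\min\left\{\frac\gamma2,\frac{m+1}s\right\}.
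\]
Implicit constants are absolute and do not depend on $C$, and $o(1)$ denotes a quantity bounded by a function of $k$ alone that tends to zero. We have $k\geq C$ and $(m+1)/s\geq m/(2n)\geq C/(2k)$. Taking $C$ large, we may therefore assume that $k$ and $\eta k$ exceed any given absolute constant.

Call $(v,c)$ \emph{large} if $(1-\eta)s<d_c(v)<s$, and \emph{small} if $d_c(v)\leq(1-\eta)s$. Every pair is thus high, large or small. As $(1-\eta)s\geq n$, a large pair has $d_c(v)>n$, and a low pair is small. In a given colour, call a large vertex \emph{full} if it has at least $(1-\gamma)s$ large neighbours. A \emph{block} of colour $c$ is the vertex set of a component, with at least $(1-2\gamma)s$ vertices, of the graph of colour $c$ induced on the vertices that are full in colour $c$.

An edge is \emph{regular} if it lies inside a block of its own colour, and \emph{stray} if it is neither regular nor a hub edge. Let $P$ be the number of high pairs, $W$ the total waste of the small pairs, and $T$ the number of hub edges. We begin by showing that blocks are nearly complete.

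\begin{claim}\label{clm:block}
If $B$ is a block of colour $c$ and $u\in B$, then
\[
\abs{B\setminus\Gamma_c(u)}\leq\frac{w_c(u)}{1-2\gamma}\leq\gamma s\,.
\]
In particular $\abs B\leq(1+\gamma)s$.
\end{claim}
\begin{claimproof}
We work in colour $c$. By Lemma~\ref{lem:union}, adjacent large vertices $x,z$ satisfy $\abs{\Gamma_c(x)\setminus\Gamma_c(z)}<\eta s$. We show by induction along a path in $B$ that every $x\in B$ has a large neighbour in common with $u$. This is clear for $x=u$. If it holds for a neighbour of $x$ in $B$, then $\abs{\Gamma_c(u)\setminus\Gamma_c(x)}<3\eta s<(1-\gamma)s$, so it holds for $x$ because $u$ is full.

It follows that every $x\in B$ has $\abs{\Gamma_c(u)\setminus\Gamma_c(x)}<2\eta s\leq\gamma s$, and so is adjacent to at least $(1-2\gamma)s$ large neighbours of $u$. There are fewer than $s$ such neighbours. By Lemma~\ref{lem:union}, each sends at most $s-d_c(u)=w_c(u)$ edges out of $\Gamma_c(u)$. This gives the first inequality, and the second holds as $w_c(u)<\gamma s/2$.
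\end{claimproof}

The next claim says that the waste of the small pairs pays for all departures from the block structure, other than hub edges.

\begin{claim}\label{clm:stray}
There are $O(W/\eta)$ stray edges. There are $O(W/(\eta s))$ large pairs $(v,c)$ such that $v$ lies in no block of colour $c$.
\end{claim}
\begin{claimproof}
In any colour, a small vertex $v$ has at most $w_c(v)/\eta$ neighbours that are not high. Indeed, if $v$ is low then $d_c(v)-h_c(v)\leq w_c(v)$ because $2d_c(v)\leq s$, and otherwise $w_c(v)\geq\eta s$. So at most $W/\eta$ stray edges have an end that is small in their colour.

A large vertex has no high neighbours. If it is not full, it therefore has more than $\gamma s/2$ small neighbours. Hence the number $J$ of pairs that are large but not full is at most $2W/(\gamma\eta s)$. A full vertex in no block has more than $\gamma s$ neighbours that are large but not full, so there are at most $J/\gamma$ such pairs. This proves the second statement. Finally, a stray edge with two large ends has an end in no block of its colour, and each large pair accounts for fewer than $s$ edges.
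\end{claimproof}

We now count the edges leaving the blocks.

\begin{claim}\label{clm:manyhigh}
We have $m>s/3$ and $\abs X>ks/100$.
\end{claim}
\begin{claimproof}
For a vertex $u$, let $j(u)$ be the number of colours in which $u$ lies in no block. Let $\ell(u)$ be the number of edges $uz$ such that $u$ is large and $z$ is low in the colour of $uz$; these edges are stray. Let $\delta(u)$ be the sum of $s-d_c(u)$ over the colours in which $u$ is not large. By~\eqref{eq:degree} and the observation preceding~\eqref{eq:waste},
\[
\delta(u)\leq s\qquad\text{and}\qquad\sum_{u\in V}\delta(u)=sP+W\,.
\]

Let $B$ be a block of colour $c$. By Claim~\ref{clm:block} we have $\abs B/N\leq2/k$. Apply Lemma~\ref{lem:cut} in each of the other $k-1$ colours, taking $U$ to be the set of vertices of $B$ that are large in that colour. This gives
\[
\left(1-\frac{(k-1)s}N\right)\abs B\abs{V\setminus B}\leq e_c(B,V\setminus B)+\sum_{u\in B}\left(\frac4k\bigl(\ell(u)+sj(u)\bigr)-\delta(u)\right).
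\]
The left-hand side is positive, and hence
\begin{equation}\label{eq:block}
\sum_{u\in B}\delta(u)<e_c(B,V\setminus B)+\frac4k\sum_{u\in B}\bigl(\ell(u)+sj(u)\bigr)\,.
\end{equation}
The edges counted by $e_c(B,V\setminus B)$ are stray. If $P=W=0$ then every pair is large, and by Claim~\ref{clm:stray} there are no stray edges and every vertex lies in a block of every colour. Both sides of~\eqref{eq:block} would then vanish. Thus $sP+W>0$.

We sum~\eqref{eq:block} over all blocks. The vertex $u$ lies in $k-j(u)$ blocks, and $(k-j(u))\delta(u)\geq k\delta(u)-sj(u)$. Using Claim~\ref{clm:stray} and writing $Q$ for the number of small pairs, we find
\[
k(sP+W)\leq O(W/\eta)+5s\sum_{u\in V}j(u)\leq O(W/\eta)+5sP+5sQ\,.
\]
Since $k$ and $\eta k$ are large, it remains to estimate $Q$. A small pair with $h_c(v)=0$ has $s\leq w_c(v)/\eta$. One with $h_c(v)>0$ is low, so $s\leq2w_c(v)+2h_c(v)$. Therefore $sQ\leq W/\eta+2T$, and
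\begin{equation}\label{eq:hubs}
\frac k2(sP+W)\leq10T\,.
\end{equation}
If $m\leq s/3$ then every low pair has waste at least $s/3$, so $sQ\leq W/\eta$. We then get~\eqref{eq:hubs} with $0$ on the right, a contradiction.

Now suppose that $\abs X\leq ks/100$. By~\eqref{eq:degree}, each $x\in X$ satisfies
\[
\sum_{c\,:\,(x,c)\text{ high}}\bigl(d_c(x)-s\bigr)\leq k\eta s+\sum_{c\,:\,(x,c)\text{ small}}\bigl(w_c(x)+h_c(x)\bigr)\,,
\]
and $\sum_ch_c(x)\leq\abs X$. Summing over $X$ and using $\abs X\leq P$ gives
\[
T\leq sP+W+\abs X\bigl(k\eta s+\abs X\bigr)\leq\left(1+\frac k{50}\right)(sP+W)\,,
\]
which contradicts~\eqref{eq:hubs}.
\end{claimproof}

From here on $\eta=\gamma/2$ is an absolute constant, because $m>s/3$. The high pairs use up most of the waste, with the following consequences.

\begin{claim}\label{clm:Y}
The set $Y$ is not empty, and at most $\abs Y$ vertices are high in more than one colour. The pairs that are not high have total waste at most $s\abs Y$, and there are $O(s\abs Y)$ stray edges. Each vertex of $Y$ meets at most $m$ hub edges.
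\end{claim}
\begin{claimproof}
The pairs that are not high have total waste $s(N-P)\leq s(N-\abs X)=s\abs Y$. This total is positive, since the neighbours of a high vertex are low. Thus $Y\neq\emptyset$ and $P-\abs X<\abs Y$, which gives the first sentence. The bound on stray edges follows from Claim~\ref{clm:stray}. For $v\in Y$ all terms in~\eqref{eq:degree} are positive and their sum is $s<2(s-m)$. So $v$ is low in at most one colour, which gives the last statement.
\end{claimproof}

In particular, all but $O(s\abs Y)$ of the edges meeting $Y$ are regular. We apply Lemma~\ref{lem:overlap} to the family of all blocks, with $a=(1-2\gamma)s$, and adopt its notation. A vertex $v$ meets at most $sp(v)$ regular edges.

\begin{claim}\label{clm:tiny}
We have $\abs Y=O(s/k)$ and $\bar p\leq1+o(1)$.
\end{claim}
\begin{claimproof}
There are $\abs Y(N+\abs X-1)/2$ edges meeting $Y$, and $\abs X>N/100$. Counting the ends of regular edges, we get
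\[
sN\bar p\geq\abs Y\bigl(N+\abs X-O(s)\bigr)\geq1.009\,N\abs Y\,.
\]
In particular blocks exist. Claims~\ref{clm:block} and~\ref{clm:Y} give $\Omega\leq s\abs Y/(1-2\gamma)$, so by Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:pbar}
\bar p-2\leq\frac{(\bar p-1)_+^2}{\bar p}\leq\frac{\abs Y}{(1-2\gamma)^3s}\leq1.001\,\frac{\abs Y}s\,.
\end{equation}
Together these inequalities imply $\bar p<253$. The number of blocks is therefore $b\leq N\bar p/a=O(k)$.

On average a vertex of $Y$ meets $N-O(s)$ regular edges, so the average of $p(v)$ over $Y$ is at least $k/2$. By convexity and Lemma~\ref{lem:overlap},
\[
\abs Y\psi(k/2)\leq b\sqrt\Omega=O\Bigl(k\sqrt{s\abs Y}\Bigr)\,.
\]
As $\psi(k/2)$ has order $k^{3/2}$, this gives $\abs Y=O(s/k)$. Now~\eqref{eq:pbar} shows that $(\bar p-1)_+^2=O(1/k)$.
\end{claimproof}

Since $Y\neq\emptyset$, Claim~\ref{clm:tiny} also shows that $1/s=o(1)$. Let $H_c$ be the set of vertices that are high in colour $c$ and in no other colour. These sets are disjoint, and by Claims~\ref{clm:Y} and~\ref{clm:tiny} they cover all but $o(s)$ vertices. No hub edge lies inside a set $H_c$. Call an edge \emph{crossing} if it is not a hub edge and does not lie inside any $H_c$. Call $c$, and the set $H_c$, \emph{typical} if $0.99s\leq\abs{H_c}\leq1.01s$.

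\begin{claim}\label{clm:typical}
There are $o(ks^2)$ crossing edges. All but $o(k)$ colours are typical, and all but $o(ks)$ vertices lie in typical sets.
\end{claim}
\begin{claimproof}
There are at most $sN\bar p/2$ regular edges and $o(s^2)$ stray edges. If $M$ is the number of crossing edges, it follows that
\[
2M+\sum_c\abs{H_c}\bigl(\abs{H_c}-1\bigr)\leq(1+o(1))ks^2\,.
\]
As $\sum_c\abs{H_c}=(1-o(1))ks$ and $1/s=o(1)$, we deduce that
\[
2M+\sum_c\bigl(\abs{H_c}-s\bigr)^2=o(ks^2)\,.
\]
The claim follows, since an atypical colour has $s+\abs{H_c}=O\bigl((\abs{H_c}-s)^2/s\bigr)$.
\end{claimproof}

We are ready for the final contradiction. Choose $y\in Y$ meeting $N-O(s)$ regular edges. Let $A_c$ be the set of vertices that lie in typical sets and are joined to $y$ by a regular edge of colour $c$. Then $\abs{A_c}<s$ for each $c$, and $\sum_c\abs{A_c}=(1-o(1))ks$. By Claim~\ref{clm:typical} we can fix a typical colour $c$ such that $\abs{A_c}\geq0.99s$, and such that at most $s^2/100$ crossing edges have colour $c$ or meet $H_c$.

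The set $A_c$ lies in a block of colour $c$. Suppose that each $H_i$ contains at most $s/2$ of its vertices. By Claim~\ref{clm:block}, every vertex of $A_c$ then meets at least $(0.49-\gamma)s$ crossing edges of colour $c$, contrary to the choice of $c$. Hence some typical $H_i$ has $\abs{H_i\cap A_c}>s/2$. We have $i\neq c$, since the vertices of $A_c$ are large in colour $c$.

A hub edge between $H_i$ and $H_c$ either has colour $i$ and its low end in $H_c$, or has colour $c$ and its low end in $H_i\setminus A_c$. The number of such edges is at most
\[
m\bigl(\abs{H_c}+\abs{H_i\setminus A_c}\bigr)\leq\frac s2(1.01s+0.51s)=0.76s^2\,.
\]
But there are at least $0.98s^2$ edges between $H_i$ and $H_c$. So at least $0.22s^2$ crossing edges meet $H_c$, again contrary to the choice of $c$. This proves the theorem.
\end{proof}

\section{Very unbalanced double stars}\label{sec:unbal}

In the range of Theorem~\ref{thm:unbal} high vertices are easily excluded. On the other hand, a vertex may now have degree at most $n$ in nearly every colour, and Lemma~\ref{lem:union} says nothing about edges between such vertices. We therefore take as blocks the neighbourhoods of vertices of degree greater than $n$, and use only Lemma~\ref{lem:overlap}.

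\begin{proof}[Proof of Theorem~\ref{thm:unbal}]
The lower bounds were discussed in the introduction. Suppose that our colouring has $N=kn+m+2$ vertices, and put $\mu=m+1$. Then $s\geq(2k+8)\mu$, and the right-hand side of~\eqref{eq:degree} is $(k-1)\mu$.

Call $(v,c)$ \emph{big} if $d_c(v)>n$. In each colour choose a maximal set of big vertices whose neighbourhoods in that colour are pairwise disjoint. In this section the \emph{blocks} of that colour are these neighbourhoods. We use the notation of Lemma~\ref{lem:overlap} for the family of all blocks, with $a=n+1$. Set $\rho=1+2m/a<2$ and $q=\rho\bar p$. We shall prove that
\begin{equation}\label{eq:two}
q\geq2\qquad\text{and}\qquad\Omega\leq\mu N(q-1)\,.
\end{equation}
Assume this for now. From $q\geq2$ we get $q-\rho\geq(2-\rho)(q-1)$ and $q-\rho\geq(2-\rho)q/2$. Lemma~\ref{lem:overlap} then yields
\[
\mu N(q-1)\geq a^2\,\frac{(q-\rho)^2}{\rho q}\geq a^2\,\frac{(2-\rho)^2}{2\rho}\,(q-1)\,.
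\]
Since $(1-x)^2/(1+x)\geq1-3x$ for $x\geq0$, it follows that
\[
2\mu N\geq a(a-6m)>(2k+1)\mu a\,.
\]
This is a contradiction, because $2N\leq2ka+2m<(2k+1)a$.

To prove~\eqref{eq:two} we first show that all degrees are fairly close to $s$.

\begin{claim}\label{clm:nohigh}
Every pair $(v,c)$ satisfies $s-(k-1)\mu\leq d_c(v)<s$. Every vertex is big in at least two colours.
\end{claim}
\begin{claimproof}
For $v\in Y$ the stated bounds follow from~\eqref{eq:degree}, and they show that $v$ is never low. Suppose that $X\neq\emptyset$. The neighbours of a high vertex are low and so belong to $X$, giving $\abs X\geq s$. There are thus at least $s^2$ hub edges and at least $s^2/m$ low pairs. Each low pair has waste at least $s-2m\geq s/2$. By~\eqref{eq:waste},
\[
\frac{s^3}{2m}\leq(k-1)\mu N\leq k^2\mu s\,,
\]
which is false as $s>2k\mu$. Hence $Y=V$.

Every term in~\eqref{eq:degree} is now positive, and a colour in which $v$ is not big contributes at least $\mu$. There are therefore at most $k-2$ such colours.
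\end{claimproof}

In particular no pair is low, so Lemma~\ref{lem:union} applies to every edge with an end that is big in its colour. Let $Z$ be the number of pairs $(u,c)$ such that $u$ is big in colour $c$ or lies in a block of colour $c$.

\begin{claim}\label{clm:count}
We have $2N\leq Z\leq qN$.
\end{claim}
\begin{claimproof}
The lower bound follows from Claim~\ref{clm:nohigh}. For the upper bound, work in a colour $c$ and let $u$ be big. By maximality there is a block $\Gamma_c(v)$ meeting $\Gamma_c(u)$, say in $z$. By Lemma~\ref{lem:union}, at most $m$ neighbours of $z$ lie outside $\Gamma_c(u)$, and at most $m$ lie outside $\Gamma_c(v)$. Hence
\[
\abs{\Gamma_c(u)\cap\Gamma_c(v)}\geq d_c(z)-2m\geq s-(k+1)\mu>\frac s2\,.
\]
Each vertex of $\Gamma_c(v)$ has at most $s-d_c(v)$ neighbours outside $\Gamma_c(v)$. So at most $2(s-d_c(v))$ vertices outside this block have more than $s/2$ neighbours in it. Each block thus accounts for at most $2s-d_c(v)\leq s+m=\rho a$ of the pairs, and $Z\leq\rho ab\leq\rho N\bar p=qN$.
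\end{claimproof}

Claim~\ref{clm:count} gives the first part of~\eqref{eq:two}. For the second, a vertex $u$ in a block $B$ of colour $c$ has $\abs{B\setminus\Gamma_c(u)}\leq s-d_c(u)=w_c(u)$ by Lemma~\ref{lem:union}. The $kN-Z$ pairs not counted by $Z$ lie in no block and have waste at least $\mu$ each. By~\eqref{eq:waste},
\[
\Omega\leq(k-1)\mu N-\mu(kN-Z)=\mu(Z-N)\leq\mu N(q-1)\,.
\]
This establishes~\eqref{eq:two} and with it the theorem.
\end{proof}

\end{document}
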